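# The exact error of the exponential approximation for quenched hitting times of transient random walks in random environment on $\mathbb Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a transient walk in a one-dimensional random environment with exponent $\kappa<2$, Enriquez, Sabot, Tournier and Zindy approximated the quenched law of the hitting time of $x$ by a weighted sum of exponential variables, with a Wasserstein error $o(x^{1/\kappa})$ in probability. We prove that the approximation holds in almost every environment, including when $\kappa=2$ and in the lattice case. We then determine the exact order of the error and its limit law. The order is $(\log x)^{2/\kappa}$ for $\kappa<1$ and $(\log x)^3$ for $\kappa=1$. For $1<\kappa<2$ it is $x^{1-1/\kappa}$, unless an explicit constant vanishes, in which case it is again $(\log x)^{2/\kappa}$.

## 1. Introduction

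Since the work of Solomon [14] and of Kesten, Kozlov and Spitzer [9], transient random walks in an i.i.d. environment on $\mathbb Z$ have been classified by an exponent $\kappa>0$, which measures how rare deep traps are. When $\kappa<2$, the hitting time of $x$ fluctuates on the scale $x^{1/\kappa}$ and its annealed limit law is stable.

In a fixed environment, a central limit theorem holds for $\kappa>2$ (Alili [3]), and its rate of convergence was found by Ahn and Peterson [1, 2]. For $\kappa<2$ there is no almost sure limit law, as Peterson and Zeitouni [13] and Peterson [11] showed. A substitute was obtained independently by Enriquez, Sabot, Tournier and Zindy [7], by Peterson and Samorodnitsky [12], and by Dolgopyat and Goldsheid [5]: the quenched law is close to that of a sum of independent exponential variables whose means are read from the environment. These statements hold in probability with respect to the environment, and they give no rate.

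Two questions remain. Does the approximation hold along the whole sequence in a typical fixed environment, and how accurate is it? We answer both for the approximation and the distance used in [7]. The approximation is much more accurate than the scale of the fluctuations suggests. In the zero speed regime, the error is only a power of $\log x$.

Our starting point is an inequality valid in a fixed environment. It shows that the error is, to first order, the difference between the two variances multiplied by the maximum of the approximating density. The second factor is governed by the deepest traps. The fluctuations of the first come from a different source, the excursions of the potential that contain two traps.

The results are stated in Section 2. Section 3 outlines the proofs and the plan of the paper.

## 2. Notation and main results

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. variables in $(0,1)$, with law $P$ and expectation $E$. Under $P_{a,\omega}$ the walk starts at $a$, and it steps from $y$ to $y+1$ with probability $\omega_y$ and to $y-1$ otherwise. We omit $a$ when $a=0$. Let $\tau(x)$ be the hitting time of $x$, and put
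$$\rho_x:=\frac{1-\omega_x}{\omega_x},\qquad T(a,b):=E_{a,\omega}[\tau(b)]\quad(a\le b).$$

**Assumptions.**

- (a) $P(\rho_0=1)<1$, and for some $0<\kappa\le2$ we have $E[\rho_0^\kappa]=1$ and $E[\rho_0^\kappa\log^+\rho_0]<\infty$.
- (b) The law of $\log\rho_0$ is nonlattice.
- (c) $E|\log\rho_0|<\infty$.

Assumption (a) is always in force. It implies that $E[\rho_0^s]<1$ for $0<s<\kappa$ and that $E[\log\rho_0]\in[-\infty,0)$.

The potential $V$ is given by $V(0)=0$ and $V(x)-V(x-1)=\log\rho_x$. It is cut into *excursions* by the epochs
$$e_0:=0,\qquad e_{p+1}:=\inf\{y>e_p:V(y)\le V(e_p)\},$$
and $n(x):=\max\{p:e_p\le x\}$. We write $\mathbf P:=P(\,\cdot\mid V(y)\ge0\text{ for all }y\le0)$, with expectation $\mathbf E$.

Let $(\mathbf e_p)$ be i.i.d. exponential variables of mean $1$, independent of everything else, and let $\bar{\mathbf e}_p:=\mathbf e_p-1$. We study
$$S_x:=\sum_{p=0}^{n(x)}T(e_p,e_{p+1}\wedge x)\,\bar{\mathbf e}_p,\qquad W_x:=W^1_\omega\big(\tau(x)-E_\omega[\tau(x)],\,S_x\big).$$
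Here $W^1_\omega$ is the Wasserstein distance between the laws given $\omega$, that is, the $L^1$ distance between their distribution functions. Note that $W_x$ is not normalized. Theorem 1 of [7] states that, under (a) and (b) with $\kappa<2$, we have $W_x/x^{1/\kappa}\to0$ in probability, the last term of $S_x$ being omitted there.

Given $\omega$, let $\sigma_x^2$ be the variance of $S_x$ and $m_x$ the supremum of its density. They satisfy $12^{-1/2}\le m_x\sigma_x\le1$; see (4.2). For $\kappa>1$ put
$$\gamma:=\frac{\mathbf E\big[\operatorname{Var}_\omega(\tau(e_1))-E_\omega[\tau(e_1)]^2\big]}{E[e_1]}.$$
We shall see that the variable in brackets is integrable.

**Theorem 1.** *Under assumption (a), the following hold for $P$-almost every $\omega$ and every $\varepsilon>0$, as $x\to\infty$.*

1. *If $0<\kappa\le1$, then $W_x=O\big((\log x)^{3/\kappa+\varepsilon}\big)$.*
2. *If $1<\kappa\le2$, then*
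$$W_x=(|\gamma|+o(1))\,x\,m_x.$$
*In particular, $W_x=O(x^{1-1/\kappa}(\log x)^\varepsilon)$ if $\kappa<2$, and $W_x=O(\sqrt{x/\log x})$ if $\kappa=2$.*

*In all cases $W_x/x^{1/\kappa}\to0$ and $W_x/\sigma_x\to0$.*

Now assume (b) and $\kappa<2$. By [7, Section 8.5], there is a constant $C_Z>0$ such that
$$\mathbf P\big(T(0,e_1)>t\big)\sim C_Z\,t^{-\kappa},\qquad t\to\infty.\tag{2.1}$$
Set
$$\lambda:=\frac{C_Z}{E[e_1]},\qquad \lambda':=\frac{\lambda^2}{2\kappa\,|E[\log\rho_0]|}.$$
The constant $\lambda$ is computed in [7, Corollary 1].

Let $(\xi_i)$ and $(\xi'_i)$ be independent Poisson processes on $(0,\infty)$, listed in decreasing order, with intensities $\lambda\kappa u^{-\kappa-1}du$ and $\lambda'\kappa u^{-\kappa-1}du$. Let $\Xi$ be the supremum of the density of $\sum_i\xi_i\bar{\mathbf e}_i$ given $(\xi_i)$. Define the $\kappa$-stable variable
$$\Sigma:=\sum_i\xi_i'\quad(\kappa<1),\qquad \Sigma:=\lim_{\varepsilon\to0}\Big(\sum_i\xi'_i\mathbf 1_{\{\xi'_i>\varepsilon\}}-\frac{\lambda'\kappa}{\kappa-1}\varepsilon^{1-\kappa}\Big)\quad(1<\kappa<2).$$

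**Theorem 2.** *Assume (a), (b), (c) and $\kappa<2$. The following convergences hold in law under $P$:*
$$\begin{aligned}
W_x/(\log x)^{2/\kappa}&\longrightarrow2\,\Sigma\,\Xi&&\text{if }0<\kappa<1,\\
W_x/(\log x)^{3}&\longrightarrow\tfrac23\lambda'\,\Xi&&\text{if }\kappa=1,\\
W_x/x^{1-1/\kappa}&\longrightarrow|\gamma|\,\Xi&&\text{if }1<\kappa<2\text{ and }\gamma\ne0,\\
W_x/(\log x)^{2/\kappa}&\longrightarrow2\,|\Sigma|\,\Xi&&\text{if }1<\kappa<2\text{ and }\gamma=0.
\end{aligned}$$
*All these limits lie in $(0,\infty)$ almost surely. They are unchanged if the last term of $S_x$ is omitted, as in [7].*

For $\kappa<1$, the exponent $3/\kappa$ in Theorem 1 is larger than the exponent $2/\kappa$ in Theorem 2. Both are optimal.

**Theorem 3.** *Assume (a), (b), (c) and $\kappa\le1$. Then, $P$-almost surely,*
$$\limsup_{x\to\infty}\frac{\log W_x}{\log\log x}=\frac3\kappa.$$

**Remarks.**

(1) Theorem 1 is compatible with [11, 13], because it does not assert that the law of $S_x/\sigma_x$ converges.

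(2) For each $\kappa\in(1,2]$ there are laws with $\gamma\ne0$; see Appendix A.2.

(3) The range $\kappa\le2$ is the natural one. For $\kappa>2$ both laws are asymptotically Gaussian on the scale $\sqrt x$, and their limiting variances differ by $\gamma$.

(4) We do not determine the exact order when $\kappa=2$ and $\gamma=0$. Nor do we determine the exact logarithmic rates when (b) or (c) fails. Theorem 1 applies in these cases.

The closest earlier results are those of [5, 7, 12]. For $\kappa=2$, a Gaussian approximation in probability is proved in [5] under uniform ellipticity. The quenched variance of a crossing time was already compared with its squared mean in [13]. Our way of measuring the distance to an exponential law, through the equilibrium distribution, is borrowed from Peköz and Röllin [10].

Throughout, $c$ and $C$ are positive constants that may vary between occurrences. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability.

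## 3. Sketch of the proof

### 3.1. A fixed environment (Sections 5 and 6)

Let $\mu$ be the law of a crossing time and $\nu$ the exponential law with the same mean. We show that $\mu=\nu+(\nu*k)''$, where the function $k$ is controlled by the Green function of the walk. Since $\nu$ is a factor of both terms, we can exchange crossing times for exponential variables one at a time, as in Lindeberg's method, while the largest exponential variables absorb the derivatives. This gives
$$W_x\approx\big|\operatorname{Var}_\omega(\tau(x))-\sigma_x^2\big|\,m_x,$$
with an explicit remainder. Theorem 1 then follows from the ergodic theorem and the estimates of Section 4.

### 3.2. Two traps in one excursion (Sections 7 to 9)

The following heuristic explains the logarithms. Suppose that an excursion climbs by $u$, descends by some amount less than $u$, and climbs again by $u'$. Its crossing time resembles a sum of two exponential variables. Replacing it by a single one increases the variance by about $e^{u+u'}$. The pattern has probability about $e^{-\kappa(u+u')}$, and two parameters remain free once $u+u'=\log t$ is fixed.

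One therefore expects the excess of variance to have a tail of order $t^{-\kappa}(\log t)^2$. Section 7 proves this, with the constant. Theorems 2 and 3 are deduced in Sections 8 and 9.

## 4. Preliminaries

### 4.1. Quenched formulas

The walk is reversible with respect to $\pi(z):=e^{-V(z)}+e^{-V(z-1)}$. For $a,z<b$, let $G_b(a,z)$ be the mean number of visits to $z$ before $\tau(b)$, starting from $a$. The classical formulas for birth and death chains read
$$G_b(a,z)=\pi(z)\sum_{a\vee z\le y<b}e^{V(y)},\qquad T(a,b)=\sum_{z<b}G_b(a,z)=\sum_{a\le y<b}e^{V(y)}\sum_{z\le y}\pi(z).\tag{4.1}$$
To an interval $[a,b]$ we attach $Z:=T(a,b)$ and
$$B:=\sum_{z<a}G_b(a,z)T(z,a),\qquad B^{(2)}:=\sum_{z<a}G_b(a,z)T(z,a)^2,\qquad Y:=\sum_{a<z<b}G_b(a,z)T(a,z),$$
$$D:=2B-2Y-Z,\qquad\Delta:=B+Y+\frac Z2,\qquad\mathcal E(s):=\Delta\Big(1\wedge\frac Zs\Big)+\Big(B\wedge\frac{B^{(2)}}s\Big).$$
All these quantities except $D$ are nondecreasing in $b$. Moreover $|D|\le2\Delta$ and $\mathcal E(s)\le2\Delta$. Outside Section 5, a subscript $p$ refers to the interval $[e_p,e_{p+1}]$.

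### 4.2. Sums of exponential variables

Derivatives are taken in the sense of distributions, and $\|\cdot\|$ is the total variation norm of a signed measure, or the $L^1$ norm of a function. For $\mathbf z\in\ell^2\setminus\{0\}$, the variable $\sum z_p\bar{\mathbf e}_p$ has a log-concave density. Any log-concave density $f$, with supremum $m$ and variance $\sigma^2$, satisfies
$$12^{-1/2}\le m\sigma\le1,\qquad\|f'\|=2m.\tag{4.2}$$
For the inequalities see [4]. The equality follows from unimodality.

**Lemma 1.** *If $f_n,g_n$ are log-concave densities and $W^1(f_n,g_n)(\sup f_n+\sup g_n)\to0$, then $\sup f_n/\sup g_n\to1$. In particular, the supremum of the density of $\sum z_p\bar{\mathbf e}_p$ is continuous in $\mathbf z\in\ell^2\setminus\{0\}$.*

*Proof.* Let $f$ be log-concave with supremum $m$, and let $0<\delta\le1$. The length $l(u)$ of the interval $\{f>me^{-u}\}$ is concave and nondecreasing in $u>0$. Hence
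$$1=m\int_0^\infty l(u)e^{-u}du\le m\,l(\delta)(1+1/\delta).$$
So $f>me^{-\delta}$ on an interval $I$ of length $\delta/(2m)$. Testing against the Lipschitz function $\operatorname{dist}(\cdot,I^c)$ gives, for any density $g$,
$$\sup g\ge m\big(e^{-\delta}-16\,m\,W^1(f,g)/\delta^2\big).$$
The first claim follows by symmetry. The second follows from (4.2), since $W^1$ is at most the $\ell^2$ distance between the weights. ∎

### 4.3. Environment on the left of 0

Under $\mathbf P$, the epochs $e_p$ extend to all $p\in\mathbb Z$ as the sites $y$ such that $V(y)\le V(z)$ for all $z<y$. The excursions $(\omega_y)_{e_p<y\le e_{p+1}}$, $p\in\mathbb Z$, are then i.i.d. This classical regeneration property [7, Lemma 1] only requires $E[\log\rho_0]<0$. Let $\mathcal F_p$ be generated by the excursions of index less than $p$. Define
$$H_0:=\max_{0\le y<e_1}V(y),\quad M_0:=\sum_{0\le y<e_1}e^{V(y)},\quad\Lambda_0:=\sum_{0\le y<e_1}e^{-V(y)},\quad\alpha_0:=e^{V(e_1)},$$
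$$L_0:=\sum_{z\le0}\pi(z),\qquad Q_0:=\sum_{z<0}\pi(z)T(z,0),\qquad R:=\sum_{y\ge0}e^{V(y)}.$$
A subscript $p$ denotes the same quantities for the environment seen from $e_p$. These sequences are stationary and ergodic under $\mathbf P$, and $L_p,Q_p$ are $\mathcal F_p$-measurable. We have $\alpha_0\le1$, $\mathbf E[\alpha_0]<1$, $L_0\ge1$ and $1\le\Lambda_0\le e_1$. By (4.1),
$$e^{H_0}\le Z_0\le M_0(L_0+2\Lambda_0),\qquad B_0=M_0Q_0,\tag{4.3}$$
$$L_1=1+\alpha_0(L_0-1+2\Lambda_0),\qquad Q_1=\alpha_0\Big(Q_0+L_0Z_0+\sum_{0<z<e_1}\pi(z)T(z,e_1)\Big).\tag{4.4}$$
Also by (4.1), the variables $Z_0$, $Y_0$ and $T(z,z')$, $0\le z\le z'\le e_1$, are affine functions of $L_0$. Their coefficients are nonnegative and depend only on the excursion of index $0$.

**It suffices to prove the theorems under $\mathbf P$.** Couple $\omega\sim P$ and $\omega'\sim\mathbf P$ so that they agree at all sites $y\ge1$. The time spent at positive sites before $\tau(x)$ has the same quenched law in both environments. The remaining time has mean at most $L_0R$, respectively $L_0'R$. By (4.1), the weights of $S_x$ and $S'_x$ differ by at most $|L_0-L_0'|R$ in $\ell^1$. Therefore
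$$\sup_x|W_x-W_x'|\le3(L_0+L_0')R<\infty.$$
This also holds when the last term of $S_x$ is omitted. Since $m_x,m'_x\le n(x)^{-1/2}$, Lemma 1 gives $m_x/m'_x\to1$. All the rates in the theorems tend to infinity (for $xm_x$, see (6.2)), so bounded differences do not matter. We work under $\mathbf P$ from now on.

### 4.4. Renewal estimates

The estimates of this subsection use only (a). The first is in the spirit of [8] and [7, Lemma 3]. A proof covering the lattice case is given in Appendix A.1.

**Lemma 2.** *For $h\ge0$ and $t>0$,*
$$ce^{-\kappa h}\le\mathbf P(H_0\ge h)\le e^{-\kappa h},\qquad\mathbf P(M_0\Lambda_0^2>t)\le Ct^{-\kappa}.$$

Since $\mathbf P(e_1>y)\le E[\rho_0^{\kappa/2}]^y$, we can fix $C_0$ such that $\mathbf P(e_1>C_0\log t)=O(t^{-3})$. Put
$$\Omega_t:=\{e_1\le C_0\log t,\ L_0\le(\log t)^3\}.$$

**Lemma 3.** *All moments of $L_0$ are finite, and $\mathbf P(\Omega_t^c)=O(t^{-3})$. There is an $\mathcal F_0$-measurable $Q^*\ge Q_0$ such that $B_0^{(2)}\le M_0(Q^*)^2$ and, for all $t>0$,*
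$$\mathbf P(Z_0>t\mid\mathcal F_0)\le CL_0^\kappa t^{-\kappa},\qquad\mathbf P(R+Q^*>t)\le Ct^{-\kappa},\qquad\mathbf P(B_0>t)\le Ct^{-\kappa}\log(2+t).$$

*Proof.* We have $L_0\le1+2\sum_{j\ge1}\Lambda_{-j}\alpha_{1-j}\cdots\alpha_{-1}$. For $r\ge1$, the $L^r$ norm of $L_0$ is thus at most $1+Cr\sum_{j\ge0}\mathbf E[\alpha_0]^{j/r}\le Cr^2$. Markov's inequality with $r=3\log t$ gives the bound on $\Omega_t^c$.

Lemma 2 and (4.3) give the bound on $Z_0$. They also give $\mathbf P(Z_0L_1>t)\le Ct^{-\kappa}$, since $Z_0L_1\le9L_0^2M_0\Lambda_0^2$.

For $z<0$ we have $T(z,0)\le\sum_{j\ge1}Z_{-j}\mathbf 1_{\{z<e_{1-j}\}}$. By the triangle inequality in $\ell^1(\pi)$ and in $\ell^2(\pi)$, we may take
$$Q^*:=\sum_{j\ge1}Z_{-j}L_{1-j}\,(\alpha_{1-j}\cdots\alpha_{-1})^{1/2}.$$
Both $Q^*$ and $R=\sum_{j\ge0}M_j\alpha_0\cdots\alpha_{j-1}$ have the form $\sum_{j\ge1}U_jw_j$, where $\mathbf P(U_j>t)\le Ct^{-\kappa}$, $w_j$ is independent of $U_j$, and $\mathbf E[w_j^\kappa]$ decays geometrically. Their tails are at most $\sum_j\mathbf P(U_jw_j>t/(2j^2))\le Ct^{-\kappa}$.

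Finally, $\mathbf P(M_0Q_0>t)\le Ct^{-\kappa}\mathbf E[(Q_0\wedge t)^\kappa]\le Ct^{-\kappa}\log(2+t)$. ∎

To study $Y_0$, write $Y_0=\sum_{z\ge1}J_z$ with $J_z:=T(0,z)G_{e_1}(0,z)\mathbf 1_{\{z<e_1\}}$. We have
$$G_{e_1}(0,z)\le\widehat G_z:=(1+\rho_z)\sum_{y\ge z}e^{V(y)-V(z)},\qquad\mathbf P(\widehat G_z>r)\le Cr^{-\kappa}.$$
The variable $\widehat G_z$ is independent of $(\omega_y)_{y<z}$, which determines $T(0,z)$. So if the events $A_z\subset\{z\le e_1\}$ are determined by $(\omega_y)_{y<z}$, then
$$\sum_{z\ge1}\mathbf P(J_z>r,A_z)\le Cr^{-\kappa}\sum_{z\ge1}\mathbf E\big[(T(0,z)\wedge r)^\kappa;A_z\big]=Cr^{-\kappa}\int_0^r\kappa u^{\kappa-1}\sum_{z\ge1}\mathbf P(T(0,z)>u,A_z)\,du.\tag{4.5}$$

**Lemma 4.** *For $u,r>0$,*
$$\sum_{z\ge1}\mathbf P(T(0,z)>u,\ z\le e_1)\le C(1+u)^{-\kappa}\log(2+u),\qquad\sum_{z\ge1}\mathbf P(J_z>r)\le C(1+r)^{-\kappa}\log^2(2+r).$$
*Moreover, $\mathbf E[\Delta_0^q]<\infty$ for $0<q<\kappa$.*

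*Proof.* Let $\zeta:=\min\{z\ge0:T(0,z+1)>u\}$. This is a stopping time, $\{\zeta<e_1\}=\{Z_0>u\}$, and the first sum equals $\mathbf E[(e_1-\zeta)^+]$. The mean time that $V$ needs to descend by $v$ is at most $C(1+v)$. On $\{\zeta<e_1\}$ we have $V(\zeta)\le\log Z_0$. So the first sum is at most $C\,\mathbf E[1+\log Z_0;Z_0>u]$, and Lemma 3 gives the first bound.

The second bound follows from (4.5). For large $t$, it implies
$$\mathbf P(Y_0>t)\le\mathbf P(\Omega_t^c)+\sum_z\mathbf P\big(J_z>t/(C_0\log t)\big)\le Ct^{-\kappa}(\log t)^{2+\kappa}.$$
With Lemma 3, this gives the last assertion. ∎

## 5. Comparison in a fixed environment

In this section $\omega$ is any environment for which the quantities of Section 4.1 are finite.

### 5.1. One interval

Fix $a<b$. Let $\mu$ be the law of $\tau:=\tau(b)$ under $P_{a,\omega}$, and let $\nu$ be the exponential law of mean $Z$. Put
$$k(t):=E_{a,\omega}[(\tau-t)^+]-Z\,P_{a,\omega}(\tau>t)\quad(t\ge0),\qquad k(t):=0\quad(t<0).$$
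Thus $k/Z$ is the difference between the tail of the equilibrium distribution of $\mu$ and the tail of $\mu$.

**Lemma 5.** *We have $\mu-\nu=(\nu*k)''$ and $\operatorname{Var}_{a,\omega}(\tau)-Z^2=2\int k=D$. Moreover, for $s>0$,*
$$\|k\|\le\Delta,\qquad\int|k(t)|\Big(1\wedge\frac ts\Big)dt\le4\,\mathcal E(s).$$

*Proof.* The Laplace transforms satisfy $u^2\hat k(u)=(1+uZ)\hat\mu(u)-1$, which is the first identity. By definition,
$$\int k=\tfrac12E_{a,\omega}[\tau^2]-Z^2.$$

Write $G(z):=G_b(a,z)$. For an integer $j\ge0$, the Markov property gives $E_{a,\omega}[(\tau-j)^+]=\sum_{z<b}G(z)P_{z,\omega}(\tau>j)$. Hence $k=k^B-k^Y-k^0$ on $[0,\infty)$, where
$$k^B(t):=\sum_{z<a}G(z)\big[P_{z,\omega}(\tau>t)-P_{a,\omega}(\tau>t)\big],\qquad k^Y(t):=\sum_{a<z<b}G(z)\big[P_{a,\omega}(\tau>t)-P_{z,\omega}(\tau>t)\big],$$
and $k^0(t):=(t-\lfloor t\rfloor)P_{a,\omega}(\tau>t)$.

If $U,U'\ge0$ are independent, then $t\mapsto P(U+U'>t)-P(U'>t)$ is nonnegative, with integral $E[U]$ and first moment $E[U]E[U']+E[U^2]/2$. Apply this to the passage times from $a\wedge z$ to $a\vee z$ and from $a\vee z$ to $b$. We find that $k^B,k^Y,k^0$ are nonnegative, with integrals $B$, $Y$ and $Z/2$. This proves $2\int k=D$ and $\|k\|\le\Delta$. It also gives
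$$\tfrac12E_{a,\omega}[\tau^2]\le Z^2+B.\tag{5.1}$$

We now bound the first moments. By (5.1) and $Z\ge1$, we have $\int tk^0\le Z(Z+B)$. Applying (5.1) to $[a,z]$ gives
$$\int tk^Y\le\sum_{a<z<b}G(z)\big[T(a,z)T(z,b)+T(a,z)^2+B\big]\le Z(Y+B).$$
For $z<a$ we have $\frac12E_{z,\omega}[\tau(a)^2]\le\sum_{y<a}G_a(z,y)T(y,a)$. On $\{z<a\}$ the function $G$ is proportional to $\pi$, so reversibility gives $\sum_{z<a}G(z)G_a(z,y)=G(y)T(y,a)$. Therefore $\int tk^B\le ZB+B^{(2)}$.

For each of the three functions, the integral against $1\wedge(t/s)$ is at most the smaller of its mass and its first moment divided by $s$. Adding the three bounds proves the last inequality. ∎

### 5.2. Several intervals

Cut $[0,x]$ into $n$ consecutive intervals, indexed by $0\le p<n$, with associated quantities $Z_p,D_p,\mu_p,\nu_p,k_p$ and so on. Let $W$ be the distance $W^1$ between $\tau(x)-E_\omega[\tau(x)]$ and $\sum Z_p\bar{\mathbf e}_p$, and let $m$ be the supremum of the density of this sum. Let $Z^{(1)}\ge Z^{(2)}\ge\cdots$ be the ordered weights, and set
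$$\bar\Delta:=\sum_p\Delta_p,\qquad\bar D:=\sum_pD_p,\qquad D^*:=\max_{i\le n}\Big|\sum_{p<i}D_p\Big|,\qquad\bar{\mathcal E}(s):=\sum_p\mathcal E_p(s).$$

**Proposition 1.** *We have*
$$W\le2\bar\Delta/Z^{(1)}.\tag{5.2}$$
*Further, let $N\ge1$ and $s>0$, and assume $\eta:=\bar\Delta/s^2\le1$. Let $\mathcal I$ be a set of indices that contains the index of $Z^{(1)}$ and can be split into $2N+2$ classes, each with $\sum Z_p^2\ge s^2$. Put $\sigma_{\mathcal I}^2:=\sum_{p\in\mathcal I}Z_p^2$ and $\Delta_{\mathcal I}:=\sum_{p\in\mathcal I}\Delta_p$. Then, with $C_N$ depending only on $N$,*
$$\big|W-|\bar D|\,m\big|\le C_N\left(\frac{\Delta_{\mathcal I}}{Z^{(1)}}+\frac{\bar{\mathcal E}(s)+\eta D^*+\eta^N\bar\Delta}{\sigma_{\mathcal I}}\right).\tag{5.3}$$

*Proof.* The two means agree, so $W$ is the distance between the convolution of the $\mu_p$ and that of the $\nu_p$. To prove (5.2), relabel so that $Z_0$ is the largest weight. By Lemma 5 and telescoping, the distribution functions differ by
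$$\sum_p(\nu_0*\cdots*\nu_p)'*k_p*\mu_{p+1}*\cdots*\mu_{n-1}.$$
Since $\|\nu_0'\|=2/Z^{(1)}$, this gives (5.2).

Return to the original labels. By the same argument, replacing $\mu_p$ by $\nu_p$ for all $p\in\mathcal I$ changes $W$ by at most $2\Delta_{\mathcal I}/Z^{(1)}$. Let $g$ be the density of $\sum_{p\in\mathcal I}Z_p\mathbf e_p$ and $g^{(-1)}$ its distribution function. Put one derivative on the class of largest variance and one on each of $r-1$ other classes. By (4.2),
$$\|g^{(r)}\|\le C_N\,\sigma_{\mathcal I}^{-1}s^{1-r},\qquad1\le r\le2N+2.\tag{5.4}$$

Let $\theta_i$ be the convolution, over $p\notin\mathcal I$, of the laws $\mu_p$ for $p<i$ and $\nu_p$ for $p\ge i$. By Lemma 5, for $r\in\{-1,1,3,\dots,2N-1\}$,
$$g^{(r)}*(\theta_i-\theta_0)=\sum_{p<i,\ p\notin\mathcal I}g^{(r+2)}*k_p*\theta_p.$$
In each term, we replace $k_p$ by a point mass $D_p/2$ at $0$, and then $\theta_p$ by $\theta_0$. A translation by $t$ changes a signed measure $\varphi$ by at most $2\|\varphi\|\wedge t\|\varphi'\|$. So by (5.4) and Lemma 5, the first replacement costs at most $C_N\sigma_{\mathcal I}^{-1}s^{-r-1}\mathcal E_p(s)$. Define
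$$u_r:=\sigma_{\mathcal I}\,s^{r-1}\max_i\|g^{(r)}*(\theta_i-\theta_0)\|,\qquad D'_i:=\sum_{p<i,\ p\notin\mathcal I}D_p.$$
Since $|D_p|\le2\Delta_p$, we obtain
$$\Big\|g^{(r)}*(\theta_i-\theta_0)-\frac{D_i'}2\,g^{(r+2)}*\theta_0\Big\|\le\frac{C_N\bar{\mathcal E}(s)+\bar\Delta\,u_{r+2}}{\sigma_{\mathcal I}\,s^{r+1}}.\tag{5.5}$$

We have $|D_i'|\le D^*+2\Delta_{\mathcal I}$. For $r\ge1$, (5.4) and (5.5) thus give
$$u_r\le C_Ns^{-2}\big(D^*+\Delta_{\mathcal I}+\bar{\mathcal E}(s)\big)+\eta\,u_{r+2}.$$
Starting from $u_{2N+1}\le C_N$, we deduce that $u_1\le C_Ns^{-2}(D^*+\Delta_{\mathcal I}+\bar{\mathcal E}(s))+C_N\eta^N$.

Insert this into (5.5) with $r=-1$ and $i=n$. There, $\|g^{(-1)}*(\theta_n-\theta_0)\|$ is within $2\Delta_{\mathcal I}/Z^{(1)}$ of $W$, and $\|g'*\theta_0\|=2m$. Finally, $|\bar D-D_n'|\,m\le2\Delta_{\mathcal I}/Z^{(1)}$ and $\sigma_{\mathcal I}\ge Z^{(1)}$. This proves (5.3). ∎

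One may take for $\mathcal I$ the indices of the $2N+2$ largest weights, with $s=Z^{(2N+2)}$. Then $\Delta_{\mathcal I}\le\bar{\mathcal E}(s)$. So, provided $\eta\le1$,
$$\big|W-|\bar D|\,m\big|\le\frac{C_N}s\big(\bar{\mathcal E}(s)+\eta D^*+\eta^N\bar\Delta\big),\qquad s=Z^{(2N+2)}.\tag{5.6}$$

## 6. Proof of Theorem 1

We apply Proposition 1 to the nontrivial intervals $[e_p,e_{p+1}\wedge x]$, $p\le n:=n(x)$. Note that $n\sim x/E[e_1]$. The nonnegative quantities attached to the last interval are at most those of the complete excursion. All estimates in this section hold almost surely for large $x$.

### 6.1. Size of the weights

By Lemma 2, the number of $p<n$ with $e^{H_p}\ge n^{1/\kappa}(\log n)^{-\varepsilon}$ is binomial with mean at least $c(\log n)^{\kappa\varepsilon}$. The Borel–Cantelli lemma along powers of $2$ and (4.3) give, for all fixed $j$ and $\varepsilon>0$,
$$Z^{(j)}\ge n^{1/\kappa}(\log n)^{-\varepsilon}.\tag{6.1}$$

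For $0<q\le1$, $a>0$ and $K$ large, the function $\phi(u):=u^q/\log^a(K+u)$ is increasing. It is also subadditive, since $\phi(u)/u$ decreases. If $(U_p)$ is nonnegative, stationary and ergodic with $\mathbf E[\phi(U_0)]<\infty$, then $\phi(\sum_{p\le n}U_p)=O(n)$, so that
$$\sum_{p\le n}U_p=O\big((n\log^an)^{1/q}\big).$$
Taking $U_p=Z_p^2$, $q=\kappa/2$ and $a=2$, we get
$$\sigma_x=O\big((n\log^2n)^{1/\kappa}\big).\tag{6.2}$$

### 6.2. The case $\kappa\le1$

Take $q=\kappa$ and $a>3$. By Lemmas 3 and 4,
$$\mathbf E[\phi(\Delta_0)]\le\mathbf E[\phi(Z_0)]+\mathbf E[\phi(B_0)]+\sum_z\mathbf E[\phi(J_z)]<\infty.$$
Hence
$$\bar\Delta=O\big((n\log^an)^{1/\kappa}\big)\quad\text{for every }a>3.\tag{6.3}$$
Part 1 follows from (5.2), (6.1) and (6.3).

### 6.3. The case $1<\kappa\le2$

Now $\Delta_0$ is integrable, and $\gamma=\mathbf E[D_0]/E[e_1]$ by Lemma 5. The ergodic theorem gives $\bar\Delta=O(n)$, $\Delta_n=o(n)$ and $\bar D=\gamma x+o(x)$. By dominated convergence, $\mathbf E[\mathcal E_0(s)]$ decreases to $0$ as $s\to\infty$. Therefore $\bar{\mathcal E}(s)=o(n)$ whenever $s\to\infty$ with $x$.

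Fix $q_0\in(1,\kappa)$ and define $K$ by $K(1-1/q_0)=3$. Let $\mathcal I$ index the $j:=\lfloor n/\log^Kn\rfloor$ largest weights. By Hölder's inequality,
$$\Delta_{\mathcal I}\le j^{1-1/q_0}\Big(\sum_{p\le n}\Delta_p^{q_0}\Big)^{1/q_0}=O(n/\log^3n).$$
By (6.1) and (6.2), $\sigma_x/Z^{(1)}=O(\log^2n)$. Thus $\Delta_{\mathcal I}/Z^{(1)}=o(n/\sigma_x)$.

For any $q<\kappa$ we have $\sum_{p\le n}Z_p^q=O(n)$. Hence $Z^{(j)}=O((\log n)^{K/q})$ and
$$\sigma_x^2-\sigma_{\mathcal I}^2\le(Z^{(j)})^{2-q}\sum_{p\le n}Z_p^q=O\big(n(\log n)^{K(2-q)/q}\big).$$
Put $v^2:=\sum_{i\ge4}(Z^{(i)})^2$. We claim that
$$n+\sigma_x^2-\sigma_{\mathcal I}^2=o(v^2).\tag{6.4}$$
For $\kappa<2$ this follows from (6.1). For $\kappa=2$, the i.i.d. variables $e^{2H_p}\wedge n^{1/4}$ have mean at least $c\log n$. Hoeffding's inequality and the Borel–Cantelli lemma show that their sum over $p<n$ is eventually at least $cn\log n$. Removing three terms costs at most $3n^{1/4}$, so $v^2\ge cn\log n$. Taking $q$ close to $2$ proves (6.4).

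Split $\mathcal I$ into four classes according to the rank modulo $4$. Each class has
$$\sum Z_p^2\ge s^2:=\tfrac14\sum_{4\le i\le j}(Z^{(i)})^2.$$
By (6.4), $s^2/n\to\infty$ and $\sigma_{\mathcal I}\sim\sigma_x$. In particular $\eta\to0$. Now (5.3) with $N=1$ and $D^*\le2\bar\Delta$ gives
$$W_x=|\bar D|\,m_x+o(x/\sigma_x)=(|\gamma|+o(1))\,x\,m_x.$$
The remaining assertions of the theorem follow from $m_x\le1/\sigma_x$, from (6.1), and from $\sigma_x^2\ge cn\log n$ when $\kappa=2$. ∎

## 7. Excursions containing two traps

In Sections 7 to 9 we assume (a), (b), (c) and $\kappa<2$. By Wald's identity,
$$A:=E[-V(e_1)]=|E[\log\rho_0]|\,E[e_1]<\infty.$$

**Proposition 2.** *As $t\to\infty$,*
$$\mathbf P(Y_0>t)\sim C_Y\,t^{-\kappa}(\log t)^2,\qquad C_Y:=\frac{\kappa C_Z^2}{2A}.\tag{7.1}$$
*Moreover, for all $K_0>0$ and $\beta>1\vee\kappa$,*
$$\mathbf P\big(\Delta_0>t,\ Z_0>t/(\log t)^{K_0}\big)=O\big(t^{-\kappa}(\log t)^\beta\big).\tag{7.2}$$

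Since $\beta$ can be taken smaller than $2$, the excursions responsible for (7.1) have a mean crossing time much smaller than $t$.

The proof occupies the rest of the section. Fix $K_0$ and put
$$\ell:=\log t,\qquad h:=\frac{15+2K_0}\kappa\log\ell,\qquad K_1:=K_0+1+\frac{22}\kappa,\qquad t_1:=t/\ell^{K_1}.$$
We cut the excursion when it first drops by $h$ below its running maximum:
$$d_0:=\min\Big\{z\ge0:V(z)\le\max_{0\le u\le z}V(u)-h\Big\},\qquad d:=d_0\wedge e_1.$$
Set $Z':=T(0,d)$, $Z'':=T(d,e_1)$ and
$$\Theta:=\sum_{d<z<e_1}G_{e_1}(0,z),\qquad Y':=\sum_{z\le d}J_z,\qquad Y'':=\sum_{d<z<e_1}T(d,z)G_{e_1}(0,z).$$
Then
$$Z_0=Z'+Z'',\qquad Y_0=Y'+Z'\Theta+Y''.\tag{7.3}$$

### 7.1. Negligible terms

Call a nonnegative variable $U$, possibly depending on $t$, *negligible* if $\mathbf P(U>\varepsilon t)=O(t^{-\kappa}\ell^\beta)$ for all $\varepsilon>0$ and $\beta>1\vee\kappa$.

**Lemma 6.** *The variables $Y'$, $Y''$ and $Z'\Theta\mathbf 1_{\{Z'>t_1\}}$ are negligible. Moreover, for all $r>0$ and large $t$,*
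$$\mathbf P(Z''>r,\Omega_t)\le Cr^{-\kappa}\ell^{-1-2K_0}.\tag{7.4}$$

*Proof.* Suppose that some events $A_z$ satisfy
$$\sum_z\mathbf P(J_z>r,A_z)\le Cr^{-\kappa}\,\ell\log\ell\qquad(0<r\le t).\tag{7.5}$$
Then $\sum_zJ_z\mathbf 1_{A_z}$ is negligible. Indeed, on $\Omega_t$ this sum has at most $C_0\ell$ terms. By the inequalities of Hölder and Markov, the probability that it exceeds $\varepsilon t$ is at most
$$\mathbf P(\Omega_t^c)+\sum_z\mathbf P(J_z>t,A_z)+\frac{(C_0\ell)^{\beta-1}}{(\varepsilon t)^\beta}\sum_z\mathbf E[J_z^\beta;J_z\le t,A_z]=O(t^{-\kappa}\ell^\beta\log\ell),$$
and $\beta>1\vee\kappa$ is arbitrary.

First take $A_z=\{z\le d\}$, and let $\zeta$ be as in the proof of Lemma 4. The time $d$ occurs no later than the first descent by $h$ after $\zeta$. Hence
$$\sum_z\mathbf P(T(0,z)>u,z\le d)=\mathbf E[(d-\zeta)^+]\le Ch\,\mathbf P(Z_0>u).$$
Integrating, we get
$$\mathbf E\Big[\sum_{1\le z\le d}(T(0,z)\wedge t)^\kappa\Big]\le Ch\ell.\tag{7.6}$$
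By (4.5), condition (7.5) holds, so $Y'$ is negligible.

Next take $A_z=\{z\le e_1,T(0,z)>t_1\}$. By Lemma 4, the integral in (4.5) is at most $C\ell(1+\log(t/t_1))$ for $r\le t$. So (7.5) holds again, and the corresponding sum dominates $Z'\Theta\mathbf 1_{\{Z'>t_1\}}$.

Finally, on $\Omega_t$ we have $T(u,u+1)\le2\ell^3e^{V(u)}$ for $0\le u<e_1$. On this event, therefore,
$$Z''\le2\ell^3\sum_{0\le u\le C_0\ell}e^{V(u)}\mathbf 1_{\{d_0\le u\}},\qquad Y''\le2\ell^3\sum_{0\le u<z\le C_0\ell}e^{V(u)}\mathbf 1_{\{d_0\le u\}}\widehat G_z.$$
If $d_0\le u$, then $V(j)-V(i)\le-h$ for some $0\le i<j\le u$. Since $E[\rho_0^\kappa]=1$, this gives $\mathbf E[e^{\kappa V(u)};d_0\le u]\le u^2e^{-\kappa h}$. A union bound over the terms, using the independence of $\widehat G_z$ from the past, yields
$$\mathbf P(Z''>r,\Omega_t)+\mathbf P(Y''>r,\Omega_t)\le Cr^{-\kappa}\ell^{4+5\kappa}e^{-\kappa h}\le Cr^{-\kappa}\ell^{-1-2K_0}.\qquad∎$$

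We can already prove (7.2). By (7.4), outside an event of probability $O(t^{-\kappa})$, the inequality $Z_0>t/\ell^{K_0}$ implies $Z'>t_1$. On $\{Z'>t_1\}$, the variable $\Delta_0$ is a sum of negligible terms, by (7.3) and Lemmas 3 and 6.

### 7.2. The second trap

Put $v:=V(d)^+$. If $v=0$, then $\Theta=0$. Otherwise, given $(\omega_y)_{y\le d}$, the variable $\Theta$ has the law of
$$\Theta_v:=\sum_{0<z\le y<e_{N_v}}\pi(z)e^{V(y)},\qquad N_v:=\min\{p:V(e_p)\le-v\}.$$

**Lemma 7.** *Uniformly in $0<v\le\ell$ and $\ell^{K_1}/2\le r\le t$,*
$$r^\kappa\,\mathbf P(\Theta_v>r)=\frac{C_Z}A\,v+o(\ell).$$

*Proof.* By (4.1), $0\le\sum_{p<N_v}Z_p-\Theta_v\le L_0R$, and $L_0R$ has a tail $O(r^{-\kappa})$. Since $\mathbf P(N_v>p)\le e^v\mathbf E[\alpha_0]^p$, there is $C_1$ such that $\sum_{p\ge C_1\ell-1}\mathbf P(N_v>p)=O(t^{-3})$.

Fix $\varepsilon>0$. Outside an event of probability $O(t^{-3})$, we have $Z_p\le C\ell^4e^{H_p}$, by (4.3) and Lemma 3. The heights are independent, so
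$$\sum_{0\le p<p'\le C_1\ell}\mathbf P\Big(Z_p\wedge Z_{p'}>\frac{\varepsilon r}{C_1\ell}\Big)\le C\ell^{2+10\kappa}r^{-2\kappa}+C\ell^2t^{-3}=O(r^{-\kappa}).$$
Put $F(r):=\sum_{p\ge0}\mathbf P(Z_p>r,p<N_v)$. Outside the events just bounded, $\Theta_v>r$ requires one term larger than $(1-\varepsilon)r$. Conversely, one term larger than $(1+\varepsilon)r$ implies $\Theta_v>r$, unless $L_0R>\varepsilon r$. With Bonferroni's inequality, this gives
$$F((1+\varepsilon)r)-O(r^{-\kappa})\le\mathbf P(\Theta_v>r)\le F((1-\varepsilon)r)+O(r^{-\kappa}).$$

By stationarity, $F(r)=\mathbf E[U_v;Z_0>r]$, where $U_v:=\#\{p\ge0:V(e_{-p})<v\}$ is $\mathcal F_0$-measurable. The law of large numbers for renewal processes holds in $L^2$, so $\sup_{v\le\ell}\mathbf E[(U_v-v/A)^2]=o(\ell^2)$. By Lemma 3,
$$\Big|F(r)-\frac vA\mathbf P(Z_0>r)\Big|\le Cr^{-\kappa}\,\mathbf E\big[|U_v-v/A|\,L_0^\kappa\big]=o(\ell)\,r^{-\kappa}.$$
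Apply (2.1) and let $\varepsilon\to0$. ∎

### 7.3. Proof of (7.1)

Let $H':=\max_{0\le u<d}V(u)$. Then $v\le H'\le\log Z'$ and $V(d-1)>H'-h$. On $\Omega_t$ we also have $Z'\le C\ell^4e^{H'}$, so that
$$0\le\log Z'-v\le C\log\ell+|\log\rho_d|.\tag{7.7}$$
Since $Z'\le Z_0$, we have $\mathbf E[(Z')^\kappa;Z'\le t]=O(\ell)$. The variable $\rho_z$ is independent of $T(0,z)$ and of $\{z\le d\}$, so (c) and (7.6) give
$$\mathbf E\big[(Z')^\kappa|\log\rho_d|;Z'\le t\big]=O(h\ell).$$
Fix $y\in[1/2,1]$. Conditioning on $(\omega_u)_{u\le d}$, we apply Lemma 7 with $r=yt/Z'$, and then (7.7):
$$(yt)^\kappa\,\mathbf P(Z'\Theta>yt,\ Z'\le t_1)=\frac{C_Z}A\,\mathbf E\big[(Z')^\kappa\log Z';Z'\le t_1\big]+o(\ell^2).$$
By (2.1) and (7.4), $\mathbf P(Z'>r)\sim C_Zr^{-\kappa}$ uniformly for $\ell\le r\le t$. An integration by parts shows that the last expectation is equivalent to $\kappa C_Z\ell^2/2$.

By Lemma 6, the other terms of (7.3) exceed $\varepsilon t$ with probability $o(t^{-\kappa}\ell^2)$. Taking $y=1$ gives the lower bound in (7.1), and letting $y\uparrow1$ gives the upper bound. ∎

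We record a conditional bound. Let $Y_p^\circ$ be the value of the affine function $Y_p$ at $L_p=1$. It is independent of $\mathcal F_p$, and $Y_p^\circ\le Y_p\le L_pY_p^\circ$. Hence
$$\mathbf P(Y_p>t\mid\mathcal F_p)\le CL_p^\kappa\,t^{-\kappa}\log^2(2+t).\tag{7.8}$$

## 8. Proof of Theorem 2

Put
$$b_n:=n^{1/\kappa},\qquad a_n:=(n\log^2n)^{1/\kappa},\qquad r_n:=\begin{cases}a_n&\text{if }\kappa\ne1,\\ n\log^3n&\text{if }\kappa=1.\end{cases}$$
When $\kappa=1$, set $\Sigma:=\lambda'/3$.

### 8.1. The remainder

**Lemma 8.** *We have $\sum_{p<2n}\mathcal E_p(b_n)=o_P(r_n)$. If $\kappa\le1$, then also $\sum_{p<n}(Z_p+B_p)=o_P(r_n)$.*

*Proof.* Let $\kappa\le1$. It suffices to show that each summand $U$ satisfies $\mathbf E[U\wedge r_n]=o(r_n/n)$. Here $r_n/n$ equals $r_n^{1-\kappa}\log^2n$ if $\kappa<1$ and $\log^3n$ if $\kappa=1$. With $b':=b_n/\log n$,
$$\mathcal E_0(b_n)\le B_0+\frac{\Delta_0}{\log n}+\Delta_0\mathbf 1_{\{Z_0>b'\}}.$$
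For $Z_0$, $B_0$ and $\Delta_0/\log n$, the required estimate follows by integrating the tails in Lemma 3 and (7.1). For the last term, (7.2) with $\beta=3/2$ gives
$$\mathbf E[\Delta_0\wedge r_n;Z_0>b']\le C(b')^{1-\kappa}+C\int_{b'}^{r_n}t^{-\kappa}(\log t)^{3/2}dt=o(r_n/n).$$

Let $1<\kappa<2$. It suffices to prove that $\mathbf E[\mathcal E_0(b)]=o(b^{1-\kappa}(\log b)^{2/\kappa})$. By Lemma 3,
$$\mathbf E\big[B_0\wedge(B_0^{(2)}/b)\big]\le\mathbf E[M_0]\,\mathbf E\big[Q^*(1\wedge(Q^*/b))\big]\le Cb^{1-\kappa}.$$
Next, for large $r$, split the integral $\mathbf E[\Delta_0;Z_0>r]=\int_0^\infty\mathbf P(\Delta_0>t,Z_0>r)\,dt$ at $r\log r$ and at $r(\log r)^{1/(\kappa-1)}$. Use (2.1) on the first piece, (7.2) on the second, and the tail of $\Delta_0$ on the third. For every $\beta>\kappa$, this gives
$$\mathbf E[\Delta_0;Z_0>r]\le Cr^{1-\kappa}(\log r)^{1+\beta-\kappa}.$$
Therefore
$$\mathbf E[\Delta_0(1\wedge(Z_0/b))]=\frac1b\int_0^b\mathbf E[\Delta_0;Z_0>r]\,dr\le Cb^{1-\kappa}(\log b)^{1+\beta-\kappa}.$$
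Choose $\beta$ so that $1+\beta-\kappa<2/\kappa$. ∎

### 8.2. Joint convergence

Let $\mathbf z_n\in\ell^2$ be the decreasing rearrangement of $(Z_p)_{0\le p<n}$, completed by zeros.

**Lemma 9.** *Let $n:=\lfloor x/E[e_1]\rfloor$. Then $\mathbf z_n/b_x\to(\xi_i)$ in law in $\ell^2$. If $\kappa\le1$ or $\gamma=0$, then*
$$\Big(\frac{\mathbf z_n}{b_x},\ \frac1{r_x}\sum_{p<n}D_p\Big)\longrightarrow\big((\xi_i),-2\Sigma\big)\quad\text{in law},$$
*and moreover $\max_{i\le n}|\sum_{p<i}D_p|=O_P(r_n)$ and $\sum_{p<n}\Delta_p=O_P(r_n\vee n)$.*

*Proof.* **Step 1: a law of large numbers.** Suppose that $g_n$ is nondecreasing on $[1,\infty)$, that $0\le g_n(l)\le Cl^2$, and that $\mathbf E[g_n(L_0)]\to g_*$. Then, for $u>0$,
$$\frac1n\sum_{p<nu}g_n(L_p)\longrightarrow u\,g_*\quad\text{in }L^1.\tag{8.1}$$
Indeed, by Helly's theorem every subsequence has a further subsequence along which $g_n$ converges pointwise to some $g$. Along it, $\mathbf E|g_n(L_0)-g(L_0)|\to0$ by dominated convergence, and the ergodic theorem applies to $g$.

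**Step 2: point processes.** We use the following case of [6, Theorem 3.1]. Let $X_{n,p}$ be $\mathcal F_{p+1}$-measurable. Suppose that for all $u,y>0$, in probability,
$$\sum_{p<nu}\mathbf P(\pm X_{n,p}>y\mid\mathcal F_p)\to u\,c_\pm y^{-\kappa},\qquad\max_{p<nu}\mathbf P(|X_{n,p}|>y\mid\mathcal F_p)\to0.$$
Then $\{X_{n,p}:p<n\}$ converges to the Poisson process on $\mathbb R\setminus\{0\}$ whose intensity has tails $c_\pm y^{-\kappa}$.

Take $X_{n,p}:=Z_p/b_n-Y_p/a_n$. Both $n\mathbf P(Z_p>yb_n\mid\mathcal F_p)$ and $n\mathbf P(Y_p>ya_n\mid\mathcal F_p)$ are nondecreasing functions of $L_p$. They are bounded by $C(y)L_p^\kappa$, by Lemma 3 and (7.8). Their means tend to $C_Zy^{-\kappa}$ and $C_Y\kappa^{-2}y^{-\kappa}$. Furthermore, (7.2) gives
$$n\,\mathbf P(Z_0>\varepsilon b_n,\ Y_0>\varepsilon a_n)\to0\qquad(\varepsilon>0).$$
By (8.1), and since $\max_{p<nu}L_p^\kappa=o_P(n)$, the hypotheses hold with $c_+=C_Z$ and $c_-=C_Y/\kappa^2$.

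It follows that $\{Z_p/b_n\}$ and $\{Y_p/a_n\}$ converge jointly to independent Poisson processes. Normalizing by $b_x,a_x$ instead of $b_n,a_n$ divides the intensities by $E[e_1]$. The limits then become $(\xi_i)$ and $(\xi'_i)$, because $C_Y/(\kappa^2E[e_1])=\lambda'$. The convergence of $\mathbf z_n/b_x$ holds in $\ell^2$, since
$$nb_n^{-2}\,\mathbf E[Z_0^2;Z_0\le\varepsilon b_n]\le C\varepsilon^{2-\kappa}.$$

**Step 3: the case $\kappa\le1$.** By Lemma 8, it suffices to prove the joint convergence of $r_x^{-1}\sum_{p<n}Y_p$ to $\Sigma$. For $\kappa<1$ this follows from Step 2, since
$$\limsup_n\ na_n^{-1}\,\mathbf E[Y_0;Y_0\le\varepsilon a_n]\le C\varepsilon^{1-\kappa}.$$
For $\kappa=1$ we have $n\mathbf P(Y_0>r_n)\to0$ and $n\mathbf E[(Y_0\wedge r_n)^2]=o(r_n^2)$. By orthogonality of martingale increments,
$$\sum_{p<n}Y_p=\sum_{p<n}\mathbf E[Y_p\wedge r_n\mid\mathcal F_p]+o_P(r_n).$$
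By (7.1) and (8.1), this is equivalent in probability to $C_Yr_n/3$, hence to $\lambda'r_x/3$.

**Step 4: the case $\kappa>1$, $\gamma=0$.** Consider the martingale $\mathcal M_i:=\sum_{p<i}(Y_p-\mathbf E[Y_p\mid\mathcal F_p])$, and split $Y_p$ according to whether it exceeds $\varepsilon a_n$. For large $n$, the martingale formed from the small values has variance at most $C\varepsilon^{2-\kappa}a_n^2$ at time $n$. By (7.8) and (8.1), in probability,
$$\frac1{a_x}\sum_{p<n}\mathbf E[Y_p;Y_p>\varepsilon a_n\mid\mathcal F_p]-\frac n{a_x}\mathbf E[Y_0;Y_0>\varepsilon a_n]\longrightarrow0.$$
Step 2 therefore gives $\mathcal M_n/a_x\to\Sigma$, jointly with $\mathbf z_n/b_x$. Taking $\varepsilon=1$, Doob's inequality for the small values and a first moment bound for the large ones give $\max_{i\le n}|\mathcal M_i|=O_P(a_n)$.

Call an integrable stationary sequence $(U_p)$ *small* if
$$\max_{i\le n}\Big|\sum_{p<i}(U_p-\mathbf E[U_0])\Big|=o_P(a_n).$$
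Small sequences form a vector space. If $U_p\ge0$ is $\mathcal F_{p+1}$-measurable with a tail $O(t^{-\kappa}\log t)$, the same truncation at $a_n$ shows that $U_p-\mathbf E[U_p\mid\mathcal F_p]$ is small.

Now let $U$ be successively $L$, $L^2$ and $Q$. By (4.4),
$$\mathbf E[U_{p+1}\mid\mathcal F_p]=\vartheta\,U_p+\Pi(L_p),$$
where $\vartheta<1$ and $\Pi$ is a polynomial of degree at most $0$, $1$ and $2$ respectively. In each case $\Pi(L_p)$ is small by the preceding cases, so $U_{p+1}-\vartheta U_p$ is small. The sequence $U_{p+1}-U_p$ is small too, since $\max_{p\le n}U_p=O_P(b_n)$. Hence $U$ is small.

Finally, $\mathbf E[Z_p\mid\mathcal F_p]$ and $\mathbf E[Y_p\mid\mathcal F_p]$ are affine in $L_p$, and $\mathbf E[B_p\mid\mathcal F_p]=\mathbf E[M_0]\,Q_p$. So the sequences $Z_p$, $B_p$ and $\mathbf E[Y_p\mid\mathcal F_p]$ are small. As $\mathbf E[D_0]=0$, we obtain
$$\max_{i\le n}\Big|\sum_{p<i}D_p+2\mathcal M_i\Big|=o_P(a_n).$$
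The bound on $\sum\Delta_p$ holds because $\Delta_0$ is integrable. ∎

### 8.3. Conclusion

Keep $n=\lfloor x/E[e_1]\rfloor$ and put $w:=\sqrt n\log n$. By the central limit theorem, $|n(x)-n|<w$ with probability tending to $1$. Moreover,
$$\sum_{|p-n|\le w}\Delta_p=o_P(b_n).$$
To see this, take the first moment if $\kappa>1$, and the moment of order $3\kappa/4$ if $\kappa\le1$.

So passing from the first $n$ excursions to the intervals $[e_p,e_{p+1}\wedge x]$, $p\le n(x)$, changes $\bar D$, $D^*$, $\bar\Delta$ and the vector of weights (in $\ell^1$) by $o_P(b_n)$. By Lemmas 1 and 9, $b_xm_x\to\Xi$ in law. Together with Theorem 1, this settles the case $\kappa>1$, $\gamma\ne0$.

In the other cases we use (5.6). By Lemma 9, $s/b_n$ converges in law to a positive variable. Since $\bar{\mathcal E}(s)\le(1\vee(b_n/s))\,\bar{\mathcal E}(b_n)$, Lemma 8 gives $\bar{\mathcal E}(s)=o_P(r_n)$. Also $\eta=O_P(n^{-\delta})$ for some $\delta>0$ depending only on $\kappa$. Hence $\eta D^*=o_P(r_n)$, and $\eta^N\bar\Delta=o_P(1)$ if $N$ is large enough. Therefore
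$$\frac{b_x}{r_x}W_x=\frac{|\bar D|}{r_x}\,b_xm_x+o_P(1)\longrightarrow2|\Sigma|\,\Xi\quad\text{in law}.$$
This gives the three remaining limits.

Omitting the last term of $S_x$ changes $W_x$ by at most $Z_{n(x)}$. Decomposing according to $j=x-e_{n(x)}$ and using the translation invariance of $P$, we get
$$\mathbf P(Z_{n(x)}>r)\le\sum_{j\ge0}\mathbf P(e_1>j,\ Z_0>r)=\mathbf E[e_1;Z_0>r].$$
Thus $Z_{n(x)}=O_P(1)$, and the limits are unchanged. ∎

## 9. Proof of Theorem 3

The upper bound is Theorem 1. For $\kappa=1$, the lower bound follows from Theorem 2. Let $\kappa<1$, fix $0<\varepsilon<1/4$, and put $t_n:=(n\log^3n)^{1/\kappa}$.

By (7.8),
$$\mathbf P(Y_0>t)\le\mathbf P(Y_0^\circ>t/K)+C\,\mathbf E[L_0^\kappa;L_0>K]\,t^{-\kappa}\log^2(2+t).$$
Taking $K$ large and using (7.1), we find that for large $n$,
$$\mathbf P(Y_n>t_n\mid\mathcal F_n)\ge\mathbf P(Y_0^\circ>t_n)\ge\frac c{n\log n}.$$
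By Lemma 9, the $\mathcal F_n$-measurable event
$$\mathcal G_n:=\Big\{\sum_{p<n}\Delta_p\le\frac{t_n}{\log n},\ \ \sum_{p<n}Z_p^2\le b_n^2(\log n)^{2\varepsilon}\Big\}$$
has probability tending to $1$. Hence $\sum_{2\le n\le j}\mathbf 1_{\mathcal G_n^c}/(n\log n)=o_P(\log\log j)$, and so $\sum_n\mathbf 1_{\mathcal G_n}/(n\log n)=\infty$ almost surely. By the conditional Borel–Cantelli lemma, $\mathcal G_n\cap\{Y_n>t_n\}$ occurs infinitely often.

On the other hand, the events
$$\{B_n>t_n/\sqrt{\log n}\}\qquad\text{and}\qquad\{Y_n>t_n,\ Z_n>b_n/\log n\}$$
have summable probabilities, by Lemma 3 and by (7.2) with $\beta=3/2$. They occur only finitely often.

Take a large $n$ for which $\mathcal G_n\cap\{Y_n>t_n\}$ occurs, and apply (5.6) with $N=1$ at $x=e_{n+1}$. By (6.1), $s\ge b_n(\log n)^{-\varepsilon}$. By (6.3), $\eta$ is at most a negative power of $n$. Moreover,
$$|\bar D|\ge Y_n,\qquad\bar\Delta\le2Y_n,\qquad\bar{\mathcal E}(s)\le\frac{CY_n}{\sqrt{\log n}},\qquad m_x\ge\frac c{b_n(\log n)^\varepsilon}.$$
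It follows that
$$W_x\ge\frac{Y_n}{b_n}\Big(c(\log n)^{-\varepsilon}-C(\log n)^{\varepsilon-1/2}\Big)\ge c\,(\log n)^{3/\kappa-\varepsilon}.$$
Since $\log x\sim\log n$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

## Appendix

### A.1. Proof of Lemma 2

Only the environment at positive sites is involved. Let $\widetilde P$ be the law under which the $\rho_y$ are i.i.d. with law $r^\kappa P(\rho_0\in dr)$. Under $\widetilde P$, the potential has a finite positive drift. Let $z_h:=\inf\{y\ge0:V(y)\ge h\}$. Then
$$P(H_0\ge h)=\widetilde E\big[e^{-\kappa V(z_h)};z_h<e_1\big].$$
The upper bound follows at once. The lower bound follows because $\widetilde P(e_1=\infty)>0$ and, by the renewal theorem, the overshoots $V(z_h)-h$ are tight under $\widetilde P$.

Let $l_i$ be the number of $y\ge0$ with $V(y)\in[i,i+1)$. The potential is transient under both $P$ and $\widetilde P$. By the Markov property, every moment of $l_i$ is bounded under both laws, uniformly in $i$ and in the starting point. The same is then true of $\sum_{i\ge0}e^{-i}l_i$, which dominates $\Lambda_0$.

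For an integer $j\ge0$, split the sum defining $\Lambda_0$ at $z_j$. Use the change of measure for the first part and the Markov property for the second. For every $q\ge1$, we get
$$E[\Lambda_0^q;H_0\ge j]\le C_qe^{-\kappa j}.$$
The Markov property at $z_j$ also gives $E[l_j^q;H_0\ge j]\le C_qe^{-\kappa j}$.

Now $M_0\le\sum_{0\le j\le H_0}e^{j+1}l_j$. By the inequalities of Minkowski and Cauchy–Schwarz, for $t\ge1$,
$$E\big[(M_0\Lambda_0^2)^3;H_0\le\log t\big]^{1/3}\le C\sum_{0\le j\le\log t}e^{j(1-\kappa/3)}\le Ct^{1-\kappa/3}.$$
Hence $P(M_0\Lambda_0^2>t)\le P(H_0>\log t)+Ct^{-\kappa}\le Ct^{-\kappa}$. ∎

### A.2. Laws with $\gamma\ne0$

Fix $1<\kappa\le2$ and $a\in(2-\kappa,1)$, and write $\psi(s):=E[\rho_0^s]$. By (4.1), and since $V\ge0$ at negative sites under $\mathbf P$,
$$Q_0=\sum_{u<0}e^{V(u)}\Big(\sum_{z\le u}\pi(z)\Big)^2\le8\sum_{z'\le z\le u<0}e^{V(u)-(1-a)V(z)-V(z')}.$$
Under $P$, the general term has mean $\psi(1-a)^{|u|}\psi(2-a)^{u-z}\psi(1)^{z-z'}$.

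Let $\rho_0$ take two values $r>1>r'$, with $\log r/\log r'$ irrational and with probabilities chosen so that $\psi(\kappa)=1$. As $r\to\infty$ and $r'\to0$, we have $\psi(s)\to0$ for every $0<s<\kappa$. The event defining $\mathbf P$ has probability at least $1-\sum_{j\ge1}\psi(1)^j$, which tends to $1$. Hence $\mathbf E[Q_0]\to0$, while $\mathbf E[M_0]\le(1-\psi(1))^{-1}$. For $r$ large and $r'$ small, we conclude that
$$\gamma\,E[e_1]=\mathbf E[2B_0-2Y_0-Z_0]\le2\,\mathbf E[M_0]\,\mathbf E[Q_0]-1<0.$$
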